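\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{expl}[thm]{\bf Example}
\def\eop{\hfill$\Box$\par\medskip}
\def\spl{\mathrm{sp}}
\def\tp{\mathrm{tp}}

\begin{document}

\title{{\bf Free omega algebras and demonic refinement algebras\\ Parts 1 and 2}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Omega algebras are Kleene algebras with a greatest fixed point operation
for infinite iteration. The known completeness theorems concern terms in
which an infinite iteration is neither iterated again nor followed by
another factor. We determine the whole equational theory. The free omega
algebras are algebras of languages of transfinite words, and their word
problem is PSPACE-complete. In the second part we prove that one further
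axiom yields completeness for binary relations, and we describe the free
demonic refinement algebras. These two equational theories are also
PSPACE-complete.
\end{abstract}

\begin{center}{\bf \Large Part 1}\end{center}

\section{Introduction to Part 1}

An omega algebra \cite{Cohen} is a Kleene algebra in which every element
$x$ has an omega power $x^\omega$, the greatest solution of $y=xy$. Cohen
introduced these algebras for reasoning about programs that may fail to
terminate. For Kleene algebras, Kozen's theorem \cite{Kozen} identifies the
free algebras and thereby decides the equational theory. To our knowledge,
neither has been achieved for omega algebras. The axioms prove all
identities of $\omega$-regular languages, see \cite{Cohen,CLS} and the
earlier system of Wagner \cite{Wagner}. But $\omega$-regular expressions are
two-sorted, and they exclude terms such as $1^\omega$, $x^\omega y$ and
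$(x^\omega y)^\omega$. Pous and Wagemaker \cite{PW} settled the case of
Kleene algebras with a greatest element, which corresponds to allowing
$1^\omega$ as the only omega power. Languages of finite words are omega
algebras, cf. \cite{Struth}, but they satisfy too many identities.

We solve the problem for arbitrary terms. Our normal form resembles a construction
of Droste, \'Esik and Kuich \cite{DEK}. Since infinite iteration misbehaves
at the unit, they carry out the plus and omega operations in a hemiring, that
is, without a unit. The missing constants are restored afterwards, by
\begin{equation}\label{eq-ext}
(c+h)^*=(c^*h)^*c^*,\qquad (c+h)^\omega=(c^*h)^*c^\omega+(c^*h)^\omega .
\end{equation}
We write every term as $c+h$, where $c\in\{0,1\}$ and $h$ lies in a hemiring
of elements represented by nonempty words (Theorem~\ref{thm-normal}). The
value $1^\omega$ created by (\ref{eq-ext}) is put back into the hemiring by
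representing it with a new letter. Omega powers in the hemiring are computed
by an algebraic form of Ramsey's theorem (Theorem~\ref{thm-ramsey}), whose
proof uses the sum omega and product omega identities, which also appear in
\cite{DEK}. We then describe the free omega algebras (Theorem~\ref{thm-free})
and find the complexity of their word problem (Theorem~\ref{thm-pspace}).

Several other ingredients have a history. Congruences of finite index were
combined with Ramsey's theorem by B\"uchi \cite{Buchi}, and finite monoids
occur in the proofs of the finite model property of Kleene algebra in
\cite{Palka,Kappe}. Representing the greatest element by a letter is as in
\cite{PW}. Regular languages of transfinite words and their finite algebras
are studied in \cite{Woj,BC}, and the identities of single transfinite words
in \cite{BCh}.

The second part of the paper deals with relations and with demonic
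refinement algebras.

\section{Omega algebras}

A \emph{Kleene algebra} is an idempotent semiring, ordered by
$x\le y\Leftrightarrow x+y=y$, with a star operation such that
$1+xx^*\le x^*$, $1+x^*x\le x^*$ and the \emph{induction rules}
\[
z+xy\le y\ \Rightarrow\ x^*z\le y,\qquad z+yx\le y\ \Rightarrow\ zx^*\le y
\]
hold. We put $x^+=xx^*$. We use the following results of \cite{Kozen}.
An inclusion between the languages of two regular expressions holds as an
inequality in every Kleene algebra. The star of a square matrix $M$ is given
by regular expressions describing the paths of $M$, and $u+Mv\le v$ implies
$M^*u\le v$ for column vectors $u,v$.

An \emph{omega algebra} is a Kleene algebra with an operation $^\omega$
satisfying $xx^\omega=x^\omega$ and the \emph{coinduction rule}
\[
y\le xy+z\ \Rightarrow\ y\le x^\omega+x^*z .
\]
We write $\top$ for $1^\omega$.

\begin{lem}\label{lem-basic}
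In an omega algebra, $\top$ is the greatest element, the omega operation is
monotone, and for all $k\ge 1$,
\begin{eqnarray}
&& x^*x^\omega=x^\omega=x^\omega\top,\qquad
(x^+)^\omega=x^\omega\le (x^k)^\omega, \label{eq-simple}\\
&& (xy)^\omega=x(yx)^\omega, \label{eq-prod}\\
&& (x+y)^\omega=(x^*y)^*x^\omega+(x^*y)^\omega. \label{eq-sum}
\end{eqnarray}
\end{lem}

{\sl Proof.} By coinduction, $v\le xv$ implies $v\le x^\omega$. This gives
the first two statements, as well as $x^\omega\top\le x^\omega$,
$x^\omega\le(x^k)^\omega$ and $x(yx)^\omega\le(xy)^\omega$. From the last
inequality, with $x$ and $y$ exchanged, we get
$(xy)^\omega=xy(xy)^\omega\le x(yx)^\omega$. Induction gives
$x^*x^\omega=x^\omega$. If $v=(x^+)^\omega$, then $x^*v=v+x^+v=v$, so
$v=xx^*v=xv$ and $v\le x^\omega$. Finally, let $v=(x+y)^\omega$. From
$v=xv+yv$ we get $v\le x^\omega+x^*yv$, and a second coinduction proves
$\le$ in (\ref{eq-sum}). The converse follows from (\ref{eq-simple}) and
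$x^*y\le(x+y)^+$. \eop

Fix an alphabet $A$ and a letter $\tau\notin A$. Let $W$ be the monoid of all
words over $A\cup\{\tau\}$ whose length is a countable ordinal. Its unit is
the empty word $\epsilon$. Any sequence $u_1,u_2,\ldots$ in $W$ has a product
$u_1u_2\cdots$ in $W$, and we write $u^\omega$ for $uu\cdots$. The languages
$X\subseteq W$ form a Kleene algebra $P(W)$ under union, concatenation and
$X^*=\bigcup_{n\ge0}X^n$. Define
\[
X^\omega=\{u_1u_2\cdots v:\ u_1,u_2,\ldots\in X,\ v\in W\}.
\]
In particular, $X^\omega=W$ when $\epsilon\in X$.

\begin{prop}
$P(W)$ is an omega algebra.
\end{prop}

{\sl Proof.} Clearly $XX^\omega=X^\omega$. Let $Y\subseteq XY\cup Z$ and
$y_0\in Y\setminus X^*Z$. We can successively write $y_{n-1}=u_ny_n$ with
$u_n\in X$ and $y_n\in Y\setminus X^*Z$. Each $u_1\cdots u_n$ is a prefix of
$y_0$, hence so is $u_1u_2\cdots$. Thus $y_0\in X^\omega$. \eop

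\emph{Terms} are built from $0,1,\top$ and the letters of $A$ by
$+,\cdot,{}^*,{}^\omega$. We identify terms that differ only by the monoid
laws for product. Let $F$ be the free omega algebra on $A$, which exists since
the axioms are quasi-identities. A term also denotes its value in $F$, so that
$e\le f$ means that this inequality holds in all omega algebras. Let
$e\mapsto\|e\|$ be the morphism $F\to P(W)$ with $\|a\|=\{a\}$ for $a\in A$.
Note that $\|\top\|=W$ and that $e\le f$ implies $\|e\|\subseteq\|f\|$.

\begin{lem}\label{lem-short}
Let $g$ be a term and $a\in A$. If $\|g\|$ contains $\epsilon$, $a$ or $\tau$,
then $1\le g$, $a\le g$ or $\top\le g$, respectively.
\end{lem}

{\sl Proof.} We use induction on $g$. Constants, letters and sums are
immediate. For products and stars, note that in a factorization of a word of
length at most $1$, all factors but at most one are empty. If $\|h^\omega\|$
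contains a finite word, then $\epsilon\in\|h\|$. Then $1\le h$ and
$h^\omega=\top$. \eop

\section{The omega power of a sum}

\begin{thm}\label{thm-ramsey}
Suppose that $S$ is a finite semigroup and that $x_s$, $s\in S$, are elements
of an omega algebra with $x_sx_t\le x_{st}$ for all $s,t\in S$. Let
$x=\sum_s x_s$. Then
\[
x^\omega=x^*\sum_{s\in S}x_s^\omega .
\]
\end{thm}

{\sl Proof.} Let $r$ be the right-hand side. Then $x^*r=r$, and
$r\le x^\omega$ by Lemma~\ref{lem-basic}. For $X\subseteq S$, put
$x_X=\sum_{s\in X}x_s$, and let $T$ be the subsemigroup generated by $X$.
We prove $x_X^\omega\le r$ by induction on $(|T|,|X|)$, ordered
lexicographically. The cases are those familiar from proofs of the
Krohn--Rhodes theorem \cite{KR}. The claim is clear for $|X|\le1$, so let
$|X|\ge2$.

For any $c\in X$ and $y=x_{X\setminus\{c\}}$, we have $y^\omega\le r$ by the
induction hypothesis. Hence, by (\ref{eq-sum}) and (\ref{eq-prod}),
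\begin{equation}\label{eq-step}
x_X^\omega\le r+(y^*x_c)^\omega=r+y^*(x_cy^*)^\omega .
\end{equation}

{\em Case 1.} For some $c\in X$, the subsemigroup $U=Tc\cup\{c\}$ differs
from $T$. As $x_c+yx_U\le x_U$, we have $y^*x_c\le x_U$. Since
$x_U^\omega\le r$ by the induction hypothesis, (\ref{eq-step}) proves the
claim.

{\em Case 2.} For some $c\in X$, the subsemigroup $U=cT\cup\{c\}$ differs
from $T$. Then $x_cy^*\le x_U$, and we conclude in the same way.

{\em Case 3.} Neither case applies. For distinct $c,d\in X$ we have $c\in Td$
and $d\in Tc$. Thus $c\in Tc$ and $Tc=T$. Similarly $cT=T$. It follows that
$tT=Tt=T$ for all $t\in T$, so $T$ is a group. Let $i$ be its unit and
$v=x_T^\omega$. We show by downward induction on $U\subseteq T$ that
\begin{equation}\label{eq-group}
v\le r+\sum_{h\in U}x_{g^{-1}h}\,v\qquad\mbox{for all }g\in T.
\end{equation}
For $U=T$ this follows from $v=x_Tv$. Assume (\ref{eq-group}) for $U$, and
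let $k\in U$ and $U'=U\setminus\{k\}$. Apply coinduction to the instance
$g=k$. Since $x_i^*x_s\le x_s$ for $s\in T$, we obtain
\[
v\le x_i^\omega+x_i^*\Big(r+\sum_{h\in U'}x_{k^{-1}h}v\Big)
\le r+\sum_{h\in U'}x_{k^{-1}h}v .
\]
Hence $x_{g^{-1}k}v\le r+\sum_{h\in U'}x_{g^{-1}h}v$ for all $g$, which gives
(\ref{eq-group}) for $U'$. For $U=\emptyset$ we get $x_X^\omega\le v\le r$.
\eop

\section{Splitting a term}

For each term $g$ we define a finite set $\spl(g)$ of pairs of terms. It
lists the ways of cutting a word of $\|g\|$ in two, much as in Conway's theory
of factors \cite{Conway}. Put $\spl(0)=\emptyset$, $\spl(1)=\{(1,1)\}$,
$\spl(\top)=\{(\top,\top)\}$, $\spl(a)=\{(1,a),(a,1)\}$, and
\begin{eqnarray*}
\spl(g+h)&=&\spl(g)\cup\spl(h),\\
\spl(gh)&=&\{(\alpha,\beta h):(\alpha,\beta)\in\spl(g)\}\cup
\{(g\alpha,\beta):(\alpha,\beta)\in\spl(h)\}\quad(g,h\ne1),\\
\spl(g^*)&=&\{(1,1)\}\cup\{(g^*\alpha,\beta g^*):(\alpha,\beta)\in\spl(g)\},\\
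\spl(g^\omega)&=&\{(g^\omega,\top)\}\cup
\{(g^*\alpha,\beta g^\omega):(\alpha,\beta)\in\spl(g)\}.
\end{eqnarray*}
The clause for products does not depend on the bracketing.

\begin{lem}\label{lem-split}
If $(\alpha,\beta)\in\spl(\gamma)$, then $\alpha\beta\le\gamma$. Moreover,
$uv\in\|\gamma\|$ iff $u\in\|\alpha\|$ and $v\in\|\beta\|$ for some
$(\alpha,\beta)\in\spl(\gamma)$.
\end{lem}

{\sl Proof.} The first statement follows by induction on $\gamma$, using
(\ref{eq-simple}). It implies the `if' part of the second. We prove the
`only if' part by induction. Constants, letters and sums are immediate. For a
product or a star, the cut between $u$ and $v$ falls within one of finitely
many factors, possibly at its end, and we split this factor. The pair $(1,1)$
covers the case of no factors. Now let $uv=w_1w_2\cdots w'$ with
$w_m\in\|g\|$. If $u$ is a prefix of some $w_1\cdots w_m$, we take the least
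such $m\ge1$ and split $w_m$. Otherwise $w_1w_2\cdots$ is a prefix of $u$, and
the pair $(g^\omega,\top)$ applies. \eop

The next lemma describes how a word can end in a limit.

\begin{lem}\label{lem-limit}
Suppose that the length of $w\in\|\gamma\|$ is a limit ordinal. Then there is
a pair $(\alpha,\beta)\in\spl(\gamma)$ with $\tau\in\|\beta\|$ such that one
of the following holds.
\begin{itemize}
\item[(A)] All sufficiently long proper prefixes of $w$ are in $\|\alpha\|$.
\item[(B)] $\alpha=\alpha_0h^\omega$ and $w=w_0w_1w_2\cdots$, where
$w_0\in\|\alpha_0\|$ and $w_1,w_2,\ldots$ are nonempty words of $\|h\|$.
\end{itemize}
\end{lem}

{\sl Proof.} We use induction on $\gamma$. The terms $0,1,a$ have no such
words, $\top$ satisfies (A), and sums are immediate.

Let $\gamma$ be a product or a star. The last nonempty factor in the
corresponding finite factorization of $w$ has limit length. Take the pair that
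the induction hypothesis provides for this factor, and the pair it induces in
$\spl(\gamma)$. The earlier factors are prefixed to the words in (A) or (B).
The later factors are empty, so the second component still contains $\tau$.

Let $\gamma=h^\omega$ and $w=w_1w_2\cdots v$ with $w_m\in\|h\|$. We take the
pair $(h^\omega,\top)$. If $v\ne\epsilon$, then (A) holds. If some $w_m$ is
empty, then $\|h^\omega\|=W$ and (A) holds again. Otherwise (B) holds with
$\alpha_0=1$. \eop

Call a set of terms \emph{closed} if, with any $\gamma$, it contains both
components of every pair in $\spl(\gamma)$.

\begin{lem}\label{lem-closed}
Every term $f$ belongs to a finite closed set $B(f)$, computable in
polynomial time.
\end{lem}

{\sl Proof.} We define sets $L(f)$, $R(f)$ and $B(f)$. When $f$ is a constant
or a letter, all three are $\{1,f\}$. When $f=g+h$, each consists of $f$ and
the corresponding sets of $g$ and $h$. The remaining cases are
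\[
\begin{array}{c|c|c|c}
f&L(f)&R(f)&B(f)\\ \hline
gh&L(g)\cup gL(h)&R(g)h\cup R(h)&B(g)\cup B(h)\cup R(g)L(h)\\
g^*&\{1\}\cup g^*L(g)&\{1\}\cup R(g)g^*&B(g)\cup R(g)g^*L(g)\\
g^\omega&\{f\}\cup L(g^*)&\{1,\top\}\cup R(g)f&B(g^*)\cup R(f)
\end{array}
\]
By induction, $1,f\in L(f)\cap R(f)$ and $L(f)\cup R(f)\subseteq B(f)$.

{\em Claim.} Let $\gamma\in B(f)$ and $(\alpha,\beta)\in\spl(\gamma)$. Then
$\alpha,\beta\in B(f)$. If $\gamma\in L(f)$, then $\alpha\in L(f)$, and if
$\gamma\in R(f)$, then $\beta\in R(f)$.

Assume this for the immediate subterms of $f$. In particular,
$\spl(g)\subseteq L(g)\times R(g)$ for each of them, which settles sums. Below,
$\lambda,\lambda'$ denote members of the relevant sets $L$, while $\rho,\rho'$
denote members of $R$ and $\delta$ a member of $B$. The new members of $B(f)$
in the three rows split into pairs of the following forms:
\[
\begin{array}{ll}
\rho\lambda:&(\delta,\rho'\lambda),\ (\rho\lambda',\delta);\\
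\rho g^*\lambda:&(\delta,\rho'g^*\lambda),\ (\rho,\lambda),\
(\rho g^*\lambda',\rho'g^*\lambda),\ (\rho g^*\lambda',\delta);\\
\rho g^\omega:&(\delta,\rho'g^\omega),\ (\rho g^\omega,\top),\
(\rho g^*\lambda',\rho'g^\omega).
\end{array}
\]
All components are in $B(f)$. The new members of $L(f)$ arise from $\rho=g$ in
the first row, where a first component $\delta$ then lies in $L(g)$. In the
other rows they arise from $\rho=1$, where the first form does not occur. So
their first components are in $L(f)$. Symmetrically, the second components for
members of $R(f)$ are in $R(f)$. This proves the claim.

If $f$ has size $n$, then $|L(f)|,|R(f)|\le 2n$ and $|B(f)|=O(n^3)$. Each
member has size $O(n^2)$. \eop

\section{A hemiring of pure elements}

Fix a term $f$ and the closed set $\Gamma=B(f)\cup\{\top\}$. The \emph{type}
of $w\in W$ is
\[
\tp(w)=\{\gamma\in\Gamma: w\in\|\gamma\|\}.
\]
By Lemma~\ref{lem-split}, $\tp(uv)$ is determined by $\tp(u)$ and $\tp(v)$.
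The types thus form a finite monoid.

Let $\gamma\in\Gamma$. For every $(\alpha,\beta)\in\spl(\gamma)$ with
$\tau\in\|\beta\|$, we call $(\alpha,\top)$ a \emph{lasso} of $\gamma$. If
moreover $\alpha=\alpha_0h^\omega$, then the pairs
$(\alpha_0h^*\lambda,\ \rho h^*\lambda)$ with $(\lambda,\rho)\in\spl(h)$ are
also lassos of $\gamma$.

\begin{lem}\label{lem-lasso}
If $(\mu,\nu)$ is a lasso of $\gamma\in\Gamma$, then $\mu,\nu\in\Gamma$ and
$\mu\nu^\omega\le\gamma$. For $u\ne\epsilon$, we have $u^\omega\in\|\gamma\|$
iff $u^n\in\|\mu\|$ and $u^k\in\|\nu\|$ for some lasso $(\mu,\nu)$ of $\gamma$
and some $n,k\ge1$.
\end{lem}

{\sl Proof.} By Lemmas~\ref{lem-short} and \ref{lem-split},
$\alpha\top\le\alpha\beta\le\gamma$. This deals with $(\alpha,\top)$. For the
other lassos, note that
\[
(\alpha_0h^*\lambda,\rho h^\omega)\in\spl(\alpha_0h^\omega),\qquad
(\rho h^*\lambda,\rho h^\omega)\in\spl(\rho h^\omega).
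\]
So their components are in $\Gamma$. By (\ref{eq-prod}) and (\ref{eq-simple}),
\[
\alpha_0h^*\lambda(\rho h^*\lambda)^\omega
=\alpha_0h^*(\lambda\rho h^*)^\omega\le\alpha_0h^*(h^+)^\omega
=\alpha\le\gamma .
\]
The `if' part follows, since $u^\omega=u^n(u^k)^\omega$.

For the converse, apply Lemma~\ref{lem-limit} to $u^\omega$. In case (A), take
the lasso $(\alpha,\top)$ and a large $n$. In case (B), for each large $n$ we
have $u^n=w_0\cdots w_{m-1}w'$ and $w_m=w'w''$, where $m\ge1$ tends to infinity
with $n$. There is a pair $(\lambda,\rho)\in\spl(h)$ with $w'\in\|\lambda\|$
and $w''\in\|\rho\|$. Choose $n<n'$ with the same pair and different values of
$m$. Then $u^n\in\|\alpha_0h^*\lambda\|$ and
$u^{n'-n}\in\|\rho h^*\lambda\|$. \eop

We say that $x\in F$ is \emph{pure with witness} $w$, written $x\lhd w$, if
$x\le\gamma$ for all $\gamma\in\tp(w)$.

\begin{prop}\label{prop-pure}
We have $1\lhd\epsilon$, $\top\lhd\tau$ and $a\lhd a$ for $a\in A$. If
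$x\lhd u$ and $y\lhd v$, then $xy\lhd uv$. If $x\lhd u$ and $u\ne\epsilon$,
then $x^\omega\lhd u^\omega$.
\end{prop}

{\sl Proof.} The first two statements follow from Lemmas~\ref{lem-short} and
\ref{lem-split}. Let $\gamma\in\tp(u^\omega)$, and take $\mu,\nu,n,k$ as in
Lemma~\ref{lem-lasso}. Since $x^n\lhd u^n$ and $x^k\lhd u^k$, we get
$x^\omega=x^nx^\omega\le x^n(x^k)^\omega\le\mu\nu^\omega\le\gamma$. \eop

For $X\subseteq W$, let $H(X)$ consist of the finite sums of pure elements
having a \emph{nonempty} witness in $X$. The empty sum is $0$. By
Proposition~\ref{prop-pure}, $H(X)H(Y)\subseteq H(XY)$, so $H(W)$ is a
hemiring. We now compute its plus and omega operations.

\begin{prop}\label{prop-hemi}
If $h\in H(X)$, then $h^+\in H(X^+)$ and
\[
h^\omega\in H(\{vu^\omega: v\in X^*,\ u\in X^+\}).
\]
\end{prop}

{\sl Proof.} The case $h=0$ is trivial. Let $h=y_1+\cdots+y_n$, where
$y_i\lhd u_i$ and $\epsilon\ne u_i\in X$. Take new letters $b_1,\ldots,b_n$, and
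let $\varphi$ be the semigroup morphism on $\{b_1,\ldots,b_n\}^+$ sending $b_i$
to $\tp(u_i)$. Its image $S$ is finite. For each $s\in S$, choose a regular
expression $E_s$ for $\varphi^{-1}(s)$, and let $x_s$ be its value under the
substitution $b_i\mapsto y_i$. By Kozen's theorem,
\[
h^+=\sum_{s\in S}x_s,\qquad x_sx_t\le x_{st}.
\]
Choose also a nonempty product $w_s$ of the words $u_i$ with $\tp(w_s)=s$.

{\em Claim: $x_s\lhd w_s$.} Consider the finite automaton with state set
$\Gamma$ that has a $b_i$-transition from $\gamma$ to $\beta$ iff
$y_i\beta\le\gamma$. A state $\beta$ is final iff $1\le\beta$. Let $M$ be its
transition matrix with $y_i$ substituted for $b_i$, and let $\kappa$ be its
final vector. The column $v=(\gamma)_{\gamma\in\Gamma}$ satisfies
$\kappa+Mv\le v$. Hence $(M^*\kappa)_\gamma\le\gamma$ for all $\gamma$.

Now let $\gamma\in s$ and $\varphi(b_{i_1}\cdots b_{i_k})=s$. Then
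$u_{i_1}\cdots u_{i_k}\in\|\gamma\|$. By Lemma~\ref{lem-split}, there is a pair
$(\alpha,\beta)\in\spl(\gamma)$ with $u_{i_1}\in\|\alpha\|$ and
$u_{i_2}\cdots u_{i_k}\in\|\beta\|$. As $y_{i_1}\le\alpha$, there is a
$b_{i_1}$-transition from $\gamma$ to $\beta$. After $k$ such steps we reach a
state whose language contains $\epsilon$. This state is final by
Lemma~\ref{lem-short}. So every word of $E_s$ is accepted from $\gamma$, and
Kozen's theorem gives $x_s\le(M^*\kappa)_\gamma\le\gamma$.

The claim shows that $h^+\in H(X^+)$. By (\ref{eq-simple}) and
Theorem~\ref{thm-ramsey},
\[
h^\omega=(h^+)^\omega=\sum_s x_s^\omega+\sum_{s,t}x_tx_s^\omega .
\]
By Proposition~\ref{prop-pure}, the summands are pure with witnesses
$w_s^\omega$ and $w_tw_s^\omega$. \eop

\section{Free omega algebras}

For a term $e$ we define a set $G(e)$ of \emph{generic words}. Let
$G(0)=\emptyset$, $G(1)=\{\epsilon\}$, $G(a)=\{a\}$ and $G(\top)=\{\tau\}$.
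Sum, product and star are interpreted as usual, and
\[
G(g^\omega)=\left\{\begin{array}{ll}
\{\tau\}&\mbox{if }\epsilon\in\|g\|,\\
\{vu^\omega: v\in G(g)^*,\ u\in G(g)^+\}&\mbox{otherwise.}
\end{array}\right.
\]
By induction, $G(e)\subseteq\|e\|$.

\begin{thm}\label{thm-normal}
For any choice of the term $f$ defining purity, every term $e$ can be written
in $F$ as $c+h$, where $c\in\{0,1\}$ and $h\in H(G(e))$, and where $c=1$ only
if $\epsilon\in G(e)$.
\end{thm}

{\sl Proof.} We use induction on $e$. Constants, letters, sums and products are
covered by Proposition~\ref{prop-pure}. Suppose that $g=c+h$ is of the stated
form. Since $c^*=1$, the formulas (\ref{eq-ext}) give
\[
g^*=1+h^+,\qquad g^\omega=h^*c^\omega+h^\omega .
\]
Proposition~\ref{prop-hemi} now settles $g^*$. It also settles $g^\omega$ when
$\epsilon\notin\|g\|$, for then $c=0$ and $g^\omega=h^\omega$. If
$\epsilon\in\|g\|$, then $g^\omega=\top\lhd\tau$ by Lemma~\ref{lem-short}. \eop

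\begin{thm}\label{thm-free}
For all terms $e$ and $f$, the following are equivalent.
\begin{enumerate}
\item $e\le f$ holds in all omega algebras.
\item $\|e\|\subseteq\|f\|$.
\item $G(e)\subseteq\|f\|$.
\end{enumerate}
Consequently, the subalgebra of $P(W)$ generated by the languages $\{a\}$,
$a\in A$, is the free omega algebra on $A$.
\end{thm}

{\sl Proof.} Each of the first two conditions implies the next. Assume the
third, and define purity by means of $f$. By Theorem~\ref{thm-normal}, $e$ is
a finite sum of elements $x$ with $x\lhd w$ for some $w\in G(e)$. Since
$f\in\tp(w)$, each summand satisfies $x\le f$. \eop

\begin{expl}
Let $t_0=a$ and $t_{k+1}=t_k^\omega$. The least length of a word in $\|t_k\|$
is $\omega^k$, so $t_1>t_2>\cdots$ in $F$. In contrast,
$(x^\omega)^\omega=x^\omega$ holds for languages of finite words and for binary
relations.
\end{expl}

\begin{thm}\label{thm-pspace}
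The equational theory of omega algebras is PSPACE-complete.
\end{thm}

{\sl Proof.} On regular expressions, $\|e\|$ is the usual language. So
hardness follows from that of the equivalence of regular expressions \cite{SM}.

By Theorem~\ref{thm-free}, $e\not\le f$ iff $f\notin\tp(w)$ for some
$w\in G(e)$. A type has polynomial size by Lemma~\ref{lem-closed}. The types of
$\epsilon$, $\tau$ and the letters are computed in polynomial time by
structural induction, and products of types by Lemma~\ref{lem-split}.
Lemma~\ref{lem-lasso} computes $\tp(u^\omega)$ from $\tp(u)$ in polynomial
space, since only exponents $n,k\le2^{|\Gamma|}$ need to be tried.

We can therefore generate the type of an arbitrary word of $G(e)$
nondeterministically, following the definition of $G$. For a star or an omega
power, we repeatedly generate a type for the subterm and keep only the product
so far. The recursion depth is at most the size of $e$, and each level stores
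a bounded number of types. Savitch's theorem completes the proof. \eop

\newpage
\begin{center}{\bf \Large Part 2}\end{center}

\section{Introduction to Part 2}

Programs are often interpreted as binary relations. For Kleene algebras with a
greatest element, Pous and Wagemaker \cite{PW} proved that the axiom
$x\le x\top x$ accounts for all additional relational identities. We show that
the same axiom suffices in the presence of arbitrary omega powers
(Theorem~\ref{thm-rel}).

For total correctness, von Wright \cite{vW} introduced demonic refinement
algebras. Here $x0=0$ fails, since a diverging program cannot be cancelled by
what follows it. We know of no earlier description of the free algebras of this
class, or of a decision procedure for its identities. We obtain both from
Part~1 (Theorem~\ref{thm-dra} and Corollary~\ref{cor-dra}). As in \cite{DEK},
we adjoin a missing constant, and we keep finite and infinite behavior in two
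separate components. Adjoining constants is also a tool of \cite{CLS}. Our
algebra of pairs is a variant of the matrix and pair models of
\cite{Moller,DD}.

\section{Relational omega algebras}

The binary relations on a set form an omega algebra under union, composition
and reflexive transitive closure, where $(p,q)\in x^\omega$ iff an infinite
$x$-path starts at $p$. In such a \emph{relational} omega algebra, $\top$ is
the full relation, so that
\begin{equation}\label{eq-rel}
x\le x\top x .
\end{equation}
This law fails in $F$, since $a\notin\|a\top a\|$.

Fix $w\in W$, of length $\ell$. For ordinals $i\le j\le\ell$, let $w[i,j)$ be
the factor of $w$ between positions $i$ and $j$. Interpret $a\in A$ as the
relation $\{(i,i+1): w[i,i+1)=a\}$ on the ordinals up to $\ell$, and let $g^w$
be the resulting value of a term $g$. An induction on $g$ shows that
\begin{equation}\label{eq-direct}
w[i,j)\in\|g\|\ \Rightarrow\ (i,j)\in g^w .
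\end{equation}
The converse fails because a relation may jump backwards. We replace such a
jump by a forward jump into a later copy of $w$.

For a countable ordinal $\xi$, call a word \emph{$\xi$-rich} if it has the form
$(\prod_{\eta<\xi}y_\eta w)\,y'$. Richness passes to smaller ordinals. A
$(\xi+1+\xi')$-rich word can be written as $y\,w\,y'$, with $y$ being
$\xi$-rich and $y'$ being $\xi'$-rich.

\begin{lem}\label{lem-jump}
Suppose that omega powers are nested at most $d$ deep in $g$, and that
$(i,j)\in g^w$. Then one of the following holds.
\begin{itemize}
\item[(D)] $i\le j$ and $w[i,j)\in\|g\|$.
\item[(J)] For some $\xi<\omega^{d+1}$, we have
$w[i,\ell)\,y\,w[0,j)\in\|g\|$ for all $\xi$-rich words $y$.
\end{itemize}
\end{lem}

{\sl Proof.} We use induction on $g$. The term $1$ and the letters satisfy (D),
and $\top$ satisfies (J) with $\xi=0$. Sums and $0$ are immediate.

For a product, consider the two steps $(i,m)$ and $(m,j)$. If both satisfy
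(D), so does the product. If just one satisfies (J), the product satisfies (J)
with the same ordinal. If both satisfy (J), with ordinals $\xi$ and $\xi'$,
take $\xi+1+\xi'$ and use $w=w[0,m)\,w[m,\ell)$. A star is handled by iterating
this argument finitely often.

Let $g=h^\omega$, so that $d\ge1$, and let $i=i_0,i_1,\ldots$ be an
$h^w$-path. We prove (J) with $\xi=\omega^d$. Given an $\omega^d$-rich word $y$,
we remove prefixes belonging to $\|h\|$ one by one from
$w[i,\ell)\,y\,w[0,j)$. After $n$ removals the remainder will be
$w[i_n,\ell)\,y_n\,w[0,j)$, with $y_n$ being $\omega^d$-rich.

If the step $(i_n,i_{n+1})$ satisfies (D), remove $w[i_n,i_{n+1})$. Otherwise
it satisfies (J) with some $\xi'<\omega^d$. Since $\xi'+1+\omega^d=\omega^d$, we
can write $y_n=y'\,w\,y_{n+1}$ with $y'$ being $\xi'$-rich and $y_{n+1}$ being
$\omega^d$-rich. We then remove $w[i_n,\ell)\,y'\,w[0,i_{n+1})$. The infinite
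product of the removed words is a prefix of the original word, which therefore
lies in $\|h^\omega\|$. \eop

Define $w_{(0)}=w\tau$ and $w_{(k+1)}=w_{(k)}^\omega$. The word $w_{(k)}$ is
$\omega^k$-rich.

\begin{thm}\label{thm-rel}
Let $e,f$ be terms, and let $d$ be the nesting depth of omega powers in $f$.
The following are equivalent.
\begin{enumerate}
\item $e\le f$ holds in all omega algebras satisfying (\ref{eq-rel}).
\item $e\le f$ holds in all relational omega algebras.
\item For each $w\in G(e)$, the language $\|f\|$ contains $w$ or
$w\,\tau\,w_{(d+1)}\,w$.
\end{enumerate}
The equational theory of relational omega algebras is PSPACE-complete.
\end{thm}

{\sl Proof.} The first condition implies the second. Assume the second, and let
$w\in G(e)$ have length $\ell$. By (\ref{eq-direct}),
$(0,\ell)\in e^w\subseteq f^w$. Lemma~\ref{lem-jump} gives the third condition.

Assume the third condition. By Theorem~\ref{thm-normal}, it suffices to derive
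$x\le f$ from (\ref{eq-rel}) whenever $x\lhd w$ and $w\in G(e)$. This is clear
if $w\in\|f\|$. Otherwise, put $t_0=x\top$ and $t_{k+1}=t_k^\omega$. By
Proposition~\ref{prop-pure},
\[
x\top t_{d+1}x\ \lhd\ w\,\tau\,w_{(d+1)}\,w,
\]
so $x\top t_{d+1}x\le f$ in every omega algebra. Under (\ref{eq-rel}) we have
$t_0\le t_0t_0$, whence $t_0\le t_1$ by coinduction. By monotonicity,
$t_0\le t_{d+1}$. Applying (\ref{eq-rel}) twice,
\[
x\le x\top x\top x\le x\top t_{d+1}x\le f .
\]

The third condition on $w$ depends only on $\tp(w)$, so it can be checked as
in Theorem~\ref{thm-pspace}. For regular expressions $e,f$ it amounts to
inclusion of languages, since no word of $\|f\|$ contains $\tau$. This gives
hardness. \eop

\section{Extending a demonic refinement algebra with a zero}

A \emph{weak omega algebra} satisfies the axioms of omega algebras, except
possibly $x0=0$. A \emph{demonic refinement algebra} is a weak omega algebra in
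which $\top0=\top$. Von Wright uses the opposite order and a strong iteration
$x^\infty$. His definition is equivalent to this one under
$x^\infty=x^*+x^\omega$ and $x^\omega=x^\infty0$, see \cite{HMS}.

Given a weak omega algebra $D$, let $D'=D\cup\{0'\}$. The new element $0'$ is
neutral for sum and absorbing on both sides for product. We put $(0')^*=1$ and
$(0')^\omega=0'$.

\begin{prop}\label{prop-zero}
$D'$ is an omega algebra with zero $0'$.
\end{prop}

{\sl Proof.} The semiring laws and the fixed point laws are immediate. The
induction rules are trivial when $x=0'$ or $z=0'$. Otherwise their premise
forces $y\in D$, and they hold as in $D$. Coinduction is trivial when $x=0'$ or
$y=0'$. The only new case is $x,y\in D$ and $z=0'$. Then $y\le xy+0$, so
$y\le x^\omega+x^*0$ in $D$. But $x^*0\le x^\omega$ by induction. \eop

In the other direction, let $K$ be an omega algebra and $z\in K$. Put
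$\zeta=z\top$ and
\[
D(K,z)=\{(x,p)\in K\times K:\ p\top=p,\ \ \zeta+x\zeta\le p\le x\}.
\]
One may think of $p$ as the behaviors that do not terminate normally, and of
$z$ as a mark for getting stuck. Sum is componentwise. The constants are
$0=(\zeta,\zeta)$ and $1=(1+\zeta,\zeta)$, and
\[
(x,p)(y,q)=(xy+p,\ p+xq),\qquad (x,p)^*=(x^*,x^*p),\qquad (x,p)^\omega=(o,o),
\]
where $o=x^\omega+x^*p$.

\begin{prop}\label{prop-pairs}
$D(K,z)$ is a demonic refinement algebra.
\end{prop}

{\sl Proof.} We repeatedly use that $pk\le p$ for all $k\in K$ when $p\top=p$.
This applies to $\zeta$ and to $o$. The product is in $D(K,z)$ because
$(xy+p)\zeta\le xq+p$, and closure under the other operations is immediate.
Both bracketings of $(x,p)(y,q)(w,r)$ equal
\[
(xyw+xq+p,\ p+xq+xyr).
\]
The distributive laws follow from those of $K$ and idempotence. The inequalities
$\zeta+x\zeta\le p\le x$ show that $1$ is a unit, that $0$ is least, and that
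$0(x,p)=0$. They also give both fixed point inequalities for star.

{\em Induction.} If $(w,r)+(x,p)(y,q)\le(y,q)$, then $w+p+xy\le y$ and
$r+p+xq\le q$. Hence
\[
(x,p)^*(w,r)=(x^*(w+p),\ x^*(p+r))\le(y,q).
\]
If $(w,r)+(y,q)(x,p)\le(y,q)$, then $wx^*\le y$ and $r+yp\le q$. Hence
\[
(w,r)(x,p)^*=(wx^*+r,\ r+wx^*p)\le(y,q).
\]

{\em Coinduction.} As $xo+p=o$, we have $(x,p)(o,o)=(o,o)$. If
$(y,q)\le(x,p)(y,q)+(w,r)$, then $y\le xy+p+w$ and $q\le xq+p+r$. So
$y\le o+x^*w$ and $q\le o+x^*r$, that is, $(y,q)\le(o,o)+(x,p)^*(w,r)$.

Finally, $1^\omega=(\top,\top)$ and $(\top,\top)0=(\top,\top)$. \eop

\section{Free demonic refinement algebras}

Let $z$ be a letter outside $A\cup\{\tau\}$, and let $\zeta=z\top$. For a term
$e$ over $A$, let $e^\flat$ be obtained by replacing each $0$ with $z$. Define a
term $e^\sharp$ over $A\cup\{z\}$ by
\[
\begin{array}{lll}
0^\sharp=1^\sharp=\zeta,& a^\sharp=\zeta+a\zeta,&\top^\sharp=\top,\\[2pt]
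(g+h)^\sharp=g^\sharp+h^\sharp,\quad&(gh)^\sharp=g^\sharp+g^\flat h^\sharp,\quad&\\[2pt]
(g^*)^\sharp=(g^\flat)^*g^\sharp,&
(g^\omega)^\sharp=(g^\flat)^\omega+(g^\flat)^*g^\sharp .&
\end{array}
\]
Any bracketing of products may be used. The size of $e^\sharp$ is at most
quadratic in that of $e$. Let $K$ be the free omega algebra on $A\cup\{z\}$,
which Theorem~\ref{thm-free} describes as an algebra of languages.

\begin{lem}\label{lem-eval}
Under the assignment $a\mapsto(a+a^\sharp,a^\sharp)$, the value of a term $e$
in $D(K,z)$ is $(e^\flat+e^\sharp,\ e^\sharp)$.
\end{lem}

{\sl Proof.} We use induction on $e$. Constants, letters and sums are
immediate. Let $p=g^\sharp$ and $x=g^\flat+p$. The case of a product $gh$
follows from $pk\le p$. This inequality also shows that
$t=(g^\flat)^*+(g^\flat)^*p$ satisfies $1+xt\le t$. Hence $x^*=t$ and
$x^*p=(g^\flat)^*p$, which settles $g^*$. Moreover,
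$x^\omega=xx^\omega\le g^\flat x^\omega+p$. By coinduction and monotonicity,
$x^\omega+x^*p=(g^\flat)^\omega+(g^\flat)^*p$, which settles $g^\omega$. \eop

\begin{thm}\label{thm-dra}
The inequality $e\le f$ holds in all demonic refinement algebras iff
$e^\flat\le f^\flat+f^\sharp$ holds in all omega algebras. Consequently, the
subalgebra of $D(K,z)$ generated by the pairs $(a+a^\sharp,a^\sharp)$,
$a\in A$, is the free demonic refinement algebra on $A$.
\end{thm}

{\sl Proof.} If $e\le f$ holds in all demonic refinement algebras, then it
holds in $D(K,z)$ under the above assignment. By Lemma~\ref{lem-eval}, the
latter implies $e^\flat\le f^\flat+f^\sharp$ in $K$.

Conversely, assume this inequality, and assign values in a demonic refinement
algebra $D$ to the letters of $A$. Evaluate in the omega algebra $D'$ of
Proposition~\ref{prop-zero}, giving $z$ the old zero $0\in D$ as its value. The
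terms $g^\flat$ and $g^\sharp$ do not contain the constant zero. So their values
lie in $D$, and $g^\flat$ has the value that $g$ has in $D$.

We claim that $g^\sharp\le g0$ in $D$. For constants and letters this follows
from $\zeta=0$ and $\top=\top0$. Sums are immediate. For products and stars, use
$g0\le gh0$ and $g^*g0\le g^*0$. For omega powers,
\[
(g^\omega)^\sharp\le g^\omega+g^*g0\le g^\omega
=g^\omega\top=g^\omega\top0=g^\omega0 .
\]
Thus $e\le f+f0=f$ in $D$.

The two implications also show that an inequality satisfied by the given
generators of $D(K,z)$ holds in every demonic refinement algebra. This proves
freeness. \eop

\begin{cor}\label{cor-dra}
The equational theory of demonic refinement algebras is decidable. In the
signature with star and omega, it is PSPACE-complete.
\end{cor}

{\sl Proof.} The upper bound follows from Theorems~\ref{thm-dra} and
\ref{thm-pspace}. If $e$ and $f$ are regular expressions without $0$, then every
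word of $\|f^\sharp\|$ contains $z$, whereas no word of $\|e^\flat\|$ does. By
Theorems~\ref{thm-dra} and \ref{thm-free}, $e\le f$ holds in all demonic
refinement algebras iff $\|e\|\subseteq\|f\|$. This gives hardness. \eop

Proposition~\ref{prop-zero} also shows that weak omega algebras and omega
algebras satisfy the same identities between terms without $0$. We have not
treated weak omega algebras on terms containing $0$, nor the extensions of
these theories by Boolean tests.

\end{document}
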